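\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cT{\mathcal T}
\def\cW{\mathcal W}\def\gH{\mathfrak H}\def\gu{\mathfrak u}
\def\bh{\mathbf h}\def\by{\mathbf y}\def\bpsi{\boldsymbol\psi}
\def\pa{\partial}\def\iy{\infty}\def\lam{\lambda}\def\om{\omega}
\def\Im{\operatorname{Im}}\def\diag{\operatorname{diag}}
\def\ord{\operatorname{ord}}
\newcommand{\lb}{\label}\newcommand{\er}{\eqref}

\begin{document}

\title[Theta function formula for the good Boussinesq equation]
{Theta function formula for the good Boussinesq equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
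\maketitle

\begin{abstract}
We consider the good Boussinesq equation on the circle with arbitrary real
initial data of finite energy. The spectral curve of its third-order Lax
operator has, in general, infinite genus. We construct the Riemann theta
function of this curve and prove the Its--Matveev formula for the solution,
with the phase given by the Abel image of the initial divisor. No smallness is
assumed. On an open dense set of data, containing a neighborhood of zero, the
formula has exactly its finite-gap form. For all other data a finite
differential expression is applied to the theta function. The solution blows
up precisely when the resulting function first acquires a real zero.
\end{abstract}

\begin{quotation}
\begin{center}{\bf Table of Contents}\end{center}
{\footnotesize
1. Introduction and main results \hfill\pageref{S1}

2. Floquet solutions and the multiplier surface \hfill\pageref{S2}

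3. Truncated surfaces and their theta functions \hfill\pageref{S3}

4. Baker--Akhiezer functions on the truncated surfaces \hfill\pageref{S4}

5. The formula for the solution and its consequences \hfill\pageref{S5}

}
\end{quotation}

\section{Introduction and main results}\lb{S1}

\subsection{Introduction}
We consider the good Boussinesq equation
$p_{tt}=-\frac13(p_{xxxx}+4(p^2)_{xx})$ on the circle $\T=\R/\Z$, written as
the system
\begin{equation}\lb{bsq}
p_t=q_x,\qquad q_t=-\tfrac13(p_{xx}+4p^2)_x .
\end{equation}
The initial data $\gu=(p,q)|_{t=0}$ belong to the real energy space
$\gH=H^1(\T)\oplus L^2(\T)$. The nonlinear term is locally Lipschitz in $\gH$,
so Picard iteration gives a unique maximal solution in $C(I,\gH)$, where
$I\ni0$ is an open interval. Its norm is unbounded near a finite endpoint of
$I$. On compact subintervals it depends continuously on $\gu$, and it is smooth
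if $\gu$ is smooth. The following quantities are conserved:
\begin{equation}\lb{cons}
p_0=\int_0^1p\,dx,\qquad q_0=\int_0^1q\,dx,\qquad
\int_0^1\Big(\frac{q^2}2+\frac{p_x^2}6-\frac{4p^3}9\Big)dx .
\end{equation}
For smooth solutions, \er{bsq} is the compatibility condition of the equations
\begin{gather}
(y''+py)'+py'+qy=\lam y,\lb{lax1}\\
y_t=y''+\tfrac43py .\lb{lax2}
\end{gather}

The Floquet multipliers of \er{lax1} form a three-sheeted Riemann surface, and
the poles of the Floquet solution form a divisor on it. If the genus is finite,
then $p$ is expressed through the second logarithmic derivative of a Riemann
theta function. For the Korteweg--de Vries equation this is the formula of Its
and Matveev \cite{IM75}. Krichever \cite{Kr77} extended it to operators of
higher order, and Dickson, Gesztesy and Unterkofler \cite{DGU99} worked it out
for the Boussinesq hierarchy. See \cite{BS25}, \cite{Zh26} for recent work in
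finite genus.

For general periodic data the genus is infinite. McKean and Trubowitz
\cite{MT76}, \cite{MT78} constructed the theta function for Hill's operator.
Feldman, Kn\"orrer and Trubowitz \cite{FKT03} developed a general theory of such
functions and applied it to the KP equation with analytic data periodic in both
spatial variables. That result does not cover \er{bsq}: a solution of \er{bsq}
is a stationary KP solution whose second spatial variable is $t$, and it need be
neither periodic nor globally defined in $t$. Spectral curves of infinite genus
for matrix Lax operators were studied by Schmidt \cite{Sch96}.

The periodic problem for \er{lax1} goes back to McKean \cite{McK81}, who treated
small $C^\iy$ coefficients. Badanin and Korotyaev obtained high energy
asymptotics \cite{BK21} and solved inverse problems for small coefficients in
$\gH$ \cite{BK24}, \cite{BK26}. In \cite{BK26} they name the extension of the
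Dickson--Gesztesy--Unterkofler formula to infinitely many gaps as a goal of
their work. Bondarenko \cite{Bo26} recovered a related third-order operator of
any size from two spectra.

We prove the infinite-gap formula for every $\gu\in\gH$. We know of no earlier
formula of this kind for large infinite-gap data, or for infinite-gap data of
finite smoothness. Two difficulties are absent in the case of Hill's operator.
Equation \er{lax1} is not self-adjoint, so for large data the curve may have
non-real branch points and singular points. Moreover, solutions may blow up
\cite{KL77}, so the theta function cannot be positive in general.

\subsection{The surface and the divisor}
Put $y^{[0]}=y$, $y^{[1]}=y'$, $y^{[2]}=y''+py$ and
$\by=(y^{[0]},y^{[1]},y^{[2]})^\top$. The monodromy matrix of \er{lax1} at $t=0$
is defined by $\by(1)=M(\lam)\by(0)$. Let $\cR$ be the normalization of the
curve $\det(M(\lam)-\tau)=0$. It carries the involution $\sigma$ of complex
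conjugation. A closed curve of fixed points of $\sigma$ is called an
{\it oval}. Let $\bpsi(P)$, $P\in\cR$, be the eigenvector of $M(\lam(P))$ with
eigenvalue $\tau(P)$ and first component $1$. The pole divisor $D$ of this
meromorphic vector is {\it the divisor} of $\gu$. Its points lie over
eigenvalues of the three-point problem $y(0)=y(1)=y(2)=0$ studied in
\cite{BK26}.

For $\lam_0\in\C$ consider the meromorphic germs on the fiber over $\lam_0$ with
poles bounded by $D$. They contain the subspace of germs $\bh(\lam)\bpsi$, where
$\bh$ is a row analytic at $\lam_0$. Let $\delta(\lam_0)$ be the codimension of
this subspace. We call $\delta=\sum\delta(\lam_0)$ the {\it defect}, and denote
by $\Sigma$ the union of the fibers with $\delta(\lam_0)>0$. Only singular
points of the curve contribute to $\delta$. Introduce
$$
\om=e^{2\pi i/3},\quad \nu=\frac\pi{\sqrt3},\quad R_N=\nu(2N+1),\quad
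X_N=\{P\in\cR:|\lam|\le R_N^3\}.
$$
Lemma~\ref{Lsurf} shows that for some $N_0\ge0$ the surface looks as follows.

\begin{itemize}
\item The {\it core} $X_{N_0}$ is connected and has one boundary curve. It
contains the finite set $\Sigma$ and exactly $g_0+\delta$ points of $D$, where
$g_0$ is its genus.
\item The rest of $\cR$ is the domain $|z|>R_{N_0}$, $z^3=\lam$, with the pairs
of slits $\om G_n$, $\om^2G_n$, $|n|>N_0$, glued together. The {\it gap} $G_n$
is a real segment near $2\nu n$ of length $\gamma_n=O(n^{-2})$.
\item If $\gamma_n>0$, the two slits form an oval $a_n$, which carries exactly
one point $P_n$ of $D$. If $\gamma_n=0$, nothing is cut or glued. There are no
other points of $D$.
\end{itemize}

For an open gap let $b_n$ be the shorter circular arc, centered at $z=0$, which
joins the midpoints of the two slits. It is a closed curve on $\cR$, and we
orient it so that $a_n\circ b_n=1$. In the core choose a canonical system of
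$g_0$ pairs of simple closed curves $a_j,b_j$, avoiding $\Sigma$, such that
$\sigma a_j$ is homologous to $a_j$. This is possible because $\sigma$ reverses
the intersection form, so that the invariant classes form a primitive
Lagrangian sublattice. Let $J$ be the set of indices of all these pairs, and let
$J_N$ be the finite set of indices of the pairs lying in $X_N$. We write $C_N$
for the boundary $|z|=R_N$ of $X_N$.

\subsection{The theta function}
We need holomorphic differentials $dA_j$, $j\in J$, and $d\phi_s$, $s=1,2$, on
$\cR$ such that
\begin{equation}\lb{norm}
\begin{gathered}
\oint_{a_k}dA_j=\delta_{jk},\qquad \oint_{a_k}d\phi_s=0,\\
dA_j=O(z^{-2})dz,\qquad d\phi_s=d(z^s)+O(z^{-2})dz\qquad
\text{on }C_N,\ N\to\iy .
\end{gathered}
\end{equation}
We integrate them on the surface cut along all $a_k$, with $A_j\to0$ and
$\phi_s-z^s\to0$ as $z\to+\iy$. There $\phi_s$ is single-valued and the Abel map
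$A=(A_j)$ is defined modulo integers. On $a_k$ we always take the values on the
bank from which $b_k$ starts. Define
\begin{gather}
B_{jk}=\oint_{b_j}dA_k,\quad Y=\Im B,\quad
U_j=\frac1{2\pi i}\oint_{b_j}d\phi_1,\quad
V_j=\frac1{2\pi i}\oint_{b_j}d\phi_2,\lb{BUV}\\
Z_j=\frac{1-B_{jj}}2+\lim_{N\to\iy}\Big(\sum_{k\in J_N\setminus\{j\}}
\oint_{a_k}A_j\,dA_k-\sum_{P\in D\cap X_N}A_j(P)\Big)\pmod 1,\lb{Z}\\
\Theta(w)=\sum_me^{\pi i\langle Bm,m\rangle+2\pi i\langle m,w\rangle}.\lb{theta}
\end{gather}
The last sum runs over finitely supported $m\in\Z^J$, and
$\langle m,w\rangle=\sum m_jw_j$. Thus $-Z$ is the Abel image of the divisor plus
the vector of Riemann constants. We call $w\in\C^J$ {\it admissible} if
\begin{equation}\lb{adm}
|\langle m,\Im w\rangle|\le C\langle Ym,m\rangle^{1/2}
\end{equation}
for some $C$ and all finitely supported real $m$.

\begin{theorem}\lb{T1}
Let $\gu\in\gH$. Then the differentials \er{norm} exist and are unique, and
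$d\phi_1=d\log\tau$. The numbers $U_j$ are integers, the numbers $V_j$ are real,
and the limits \er{Z} exist. The vectors $Z$ and $A(P)$ are admissible. The
series \er{theta} converges absolutely, and uniformly on the set of all $w$
satisfying \er{adm} with a fixed $C$.
\end{theorem}

\subsection{The formula for the solution}
Our main result is the following.

\begin{theorem}\lb{T2}
Let $\gu\in\gH$ be arbitrary, and let $(p,q)$ be the solution of \er{bsq} on its
maximal interval $I$. There is a continuous function $F$ on $\R^2$, without
zeros on $\R\times I$, such that in the sense of distributions on $\R\times I$
\begin{equation}\lb{main}
p=p_0+\frac32\,\pa_x^2\log F,\qquad q=q_0+\frac32\,\pa_x\pa_t\log F .
\end{equation}
It has the following properties.

i) If $\delta=0$, then
\begin{equation}\lb{F0}
F(x,t)=\Theta(Ux+Vt+Z).
\end{equation}
For $t\in I$ the divisor of the coefficients $(p,q)(\cdot+x,t)$ is the zero
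divisor of the function $P\mapsto\Theta(A(P)+Ux+Vt+Z)$.

ii) If $\delta>0$, then
\begin{equation}\lb{F1}
F(x,t)=\cD\Big[e^{\sum_\alpha(x\phi_1(S_\alpha)+t\phi_2(S_\alpha))}\,
\Theta\Big(\sum_\alpha A(S_\alpha)+Ux+Vt+Z\Big)\Big].
\end{equation}
Here $\alpha=1,\dots,\delta$, and $\cD$ is a finite linear combination of partial
derivatives in the variables $S_\alpha\in\cR$, evaluated at points of
$\Sigma^\delta$, with coefficients independent of $x,t$.

iii) The interval $I$ is the connected component of $0$ in the set of those $t$
for which $F(\cdot,t)$ has no real zeros.
\end{theorem}

The next theorem shows that case i) is typical, and describes a class of data
for which $\Theta$ is positive.

\begin{theorem}\lb{T3}
i) We have $\delta=0$ on an open dense subset of $\gH$.

ii) Let $\delta=0$, and let the core contain $g_0$ ovals, each carrying a point
of $D$. Take these ovals as the cycles $a_j$. Then the cycles $b_j$ can be
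chosen so that $B=iY$, the vector $Z$ is real, and
$\inf_{w\in\R^J}\Theta(w)>0$. In this case $I=\R$, the solution is bounded in
$\gH$, and $t\mapsto p(\cdot,t)\in C(\T)$ is almost periodic.

iii) If $\|\gu\|$ is small enough, then the hypotheses of ii) hold with
$N_0=g_0=0$.
\end{theorem}

\noindent{\bf Remark.}
1) For finite $J$, formulas \er{main}, \er{F0} are the classical finite-gap
formulas. Theorem~\ref{T3}\,iii) settles the case of small coefficients
considered in \cite{BK26}.

\noindent 2) The function \er{F1} is a finite sum of derivatives of $\Theta$
multiplied by exponentials and polynomials in $x,t$. It describes finitely many
soliton-type factors on an infinite-gap background. We obtain $\cD$ as a limit
of explicit functionals along a subsequence, and we do not give its
coefficients in closed form.

\noindent 3) In finite genus the condition in Theorem~\ref{T3}\,ii) is the
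regularity condition of Dubrovin and Natanzon \cite{DN88}. We prove only its
sufficiency. Global existence for small data is not new, and is known even in
$H^{-1/2}\oplus H^{-3/2}$ for zero mean data \cite{CS26}.

\medskip

We close all distant gaps, solve the resulting problem of finite genus, and pass
to the limit. For Hill's operator such approximations are classical
\cite{Le87}. The Hardy space splitting in Section~\ref{S4} follows Segal and
Wilson \cite{SW85}, and the convergence of the theta series is derived from a
lower bound for $Y$, as in \cite{FKT03}. The delicate point is to show that the
limit of the finite genus expressions does not vanish. We do this by perturbing
the multipliers along finitely many cycles and applying Hurwitz's theorem.

Section~\ref{S2} describes the surface and the time evolution of the Floquet
solution. In Section~\ref{S3} we estimate the periods of the truncated surfaces
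and prove Theorem~\ref{T1}. Section~\ref{S4} treats the Baker--Akhiezer
functions of these surfaces. Theorems~\ref{T2} and \ref{T3} are proved in
Section~\ref{S5}.

\section{Floquet solutions and the multiplier surface}\lb{S2}

\subsection{Asymptotics of the Floquet solution}
Fix a ball $\cB\subset\gH$ centered at zero. In this section $N_0$ is a large
number depending on $\cB$. All remainders below tend to zero with the radius of
$\cB$, so for a small ball the same arguments work with $N_0=0$.

Put $z_j=\om^jz$ and $\kappa(z)=z-\frac{2p_0}{3z}$. For $|n|>N_0$ let
$\zeta_n=2\nu n+O(1/n)$ be the real root of the equation
$\zeta+\frac{2p_0}{3\zeta}=2\nu n$, which is equivalent to
$\kappa(\om\zeta)-\kappa(\om^2\zeta)=2\pi in$. Introduce the set
$$
\cE=\{|z|\ge R_{N_0}-\tfrac12\}\setminus
\bigcup_{|n|>N_0,\,\pm}\{|z-\om^{\pm1}\zeta_n|<1\}.
$$
On $\cE$ the numbers $\kappa(z)-\kappa(z_j)$, $j=1,2$, stay at a positive
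distance from $2\pi i\Z$. The set $\cE$ contains the $\frac12$-neighborhoods of
the circles $C_N$, $N\ge N_0$, and all real $z$ with $|z|\ge R_{N_0}$.

\begin{lemma}\lb{Lfl}
Let $\gu\in\cB$, $z\in\cE$, $\lam=z^3$. Then \er{lax1} has a Floquet solution
$\psi(x,z)$ with $\psi(0,z)=1$ and multiplier $e^{k(z)}$. It is analytic in $z$
and continuous in $\gu$. Uniformly for $\gu\in\cB$ and bounded $x$,
\begin{gather}
\psi^{[l]}(x,z)=z^l\exp\Big(zx-\frac2{3z}\int_0^xp\Big)\big(1+O(z^{-2})\big),
\qquad l=0,1,2,\lb{aspsi}\\
k(z)=z-\frac{2p_0}{3z}-\frac{q_0}{3z^2}+O(z^{-3}).\lb{ask}
\end{gather}
\end{lemma}

\begin{proof}
Substitute $y^{[l]}=\sum_{j=0}^2z_j^lw_j$. Then \er{lax1} becomes
$$
\mathbf w'=\big(z\Omega+z^{-1}p\Lambda_1+z^{-2}q\Lambda_2\big)\mathbf w,
\qquad \Omega=\diag(1,\om,\om^2),
$$
where $(\Lambda_1)_{jk}=-\frac13(\om^{-j}+\om^{k-2j})$ and
$(\Lambda_2)_{jk}=-\frac13\om^{-2j}$. Let $\Lambda_3$ be the off-diagonal matrix
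for which $[\Omega,\Lambda_3]+\Lambda_1$ is diagonal. The periodic substitution
$$
\mathbf w=(1+z^{-2}p\Lambda_3)
\diag\Big(\exp\Big(-\frac2{3z_j}\int_0^x(p-p_0)\Big)\Big)\mathbf u
$$
gives
\begin{equation}\lb{sys}
\mathbf u'=\big(\diag(\kappa(z_j))+z^{-2}Q\big)\mathbf u,\qquad
\|Q-q\Lambda_2+p'\Lambda_3\|_{L^1(\T)}\le\frac{C\|\gu\|^2}{|z|}.
\end{equation}
We look for $\mathbf u=u_0\mathbf v$ with periodic $\mathbf v=(1,v_1,v_2)^\top$.
This leads to
\begin{equation}\lb{ric}
v_j'=(\kappa(z_j)-\kappa(z))v_j
+z^{-2}\big((Q\mathbf v)_j-v_j(Q\mathbf v)_0\big),\qquad j=1,2,
\end{equation}
and $u_0'=(\kappa(z)+z^{-2}(Q\mathbf v)_0)u_0$. The Green function of $\pa_x-a$ on
$\T$ equals $e^{ax}/(1-e^a)$ for $0<x<1$. It is uniformly bounded when $a$ stays
away from $2\pi i\Z$. Hence \er{ric} is solved by contraction in the unit ball of
$C(\T,\C^2)$, and $v_j=O(z^{-2})$. Returning to $\by$ and dividing by $y(0)$, we
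get \er{aspsi}. Finally, $k=\kappa+z^{-2}\int_0^1(Q\mathbf v)_0dx$, which
gives \er{ask}.
\end{proof}

\subsection{The surface}
The reality of the distant branch points was studied in \cite{McK81} and
\cite{BK20} by a reduction to Hill's equation. We give a direct argument, which
also locates the poles.

\begin{lemma}\lb{Lsurf}
For $\gu\in\cB$ the surface $\cR$ and the divisor $D$ have the structure
described in Section~\ref{S1}, and
$G_n\subset\{|\zeta-\zeta_n|<r_n\}$, where $r_n=C_1n^{-2}\le\frac18$. If $\cB$ is
small enough, then $N_0=g_0=\delta=0$.
\end{lemma}

\begin{proof}
{\it Orders of determinants.} Let $\cO$ be the ring of germs at $\lam_0$, and let
$\widetilde\cO$ be the ring of holomorphic germs on its fiber. This is a free
$\cO$-module of rank three. For three germs on the fiber, form the square of the
determinant of their values on the three sheets. It is a meromorphic germ in
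$\lam$. For a basis of $\widetilde\cO$ its order is the ramification number
$\rho$ of the fiber. Passing to a submodule of codimension $c$ adds $2c$ to the
order. So the function $W(\lam)$ formed from the components of $\bpsi$ satisfies
\begin{equation}\lb{ordW}
\ord_{\lam_0}W=\rho-2d+2\delta(\lam_0),
\end{equation}
where $d$ is the degree of $D$ on the fiber. The germs $1,\tau,\tau^2$ give the
discriminant $\Delta(\lam)$ of $\det(M-\tau)$, so that
$\ord_{\lam_0}\Delta=\rho+2c$, where $c$ is the codimension of $\cO[\tau]$ in
$\widetilde\cO$. The space of germs $\bh\bpsi$ is invariant under multiplication
by $\tau$, since $\tau\bpsi=M\bpsi$. If $c=0$, it is therefore an
$\widetilde\cO$-module which attains the full pole order at each point of the
fiber, and then $\delta(\lam_0)=0$. In particular this holds if
$\ord_{\lam_0}\Delta\le1$.

If all three roots $z_j$ of $\lam$ lie in $\cE$, then Lemma~\ref{Lfl} gives three
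distinct multipliers and no poles, and $W=-27\lam^2(1+O(z^{-2}))$.

{\it The gaps.} Let $\lam=\zeta^3$, $|\zeta-\zeta_n|\le1$, and use \er{sys} with
$z=\zeta$. The multiplier $e^{k(\zeta)}$ is analytic there, is separated from the
other two, and its sheet carries no poles. The contraction used for \er{ric} also
gives an invariant plane $u_0=f_1u_1+f_2u_2$ with periodic $f_j=O(n^{-2})$,
analytic in $\zeta$. On this plane the monodromy matrix is a scalar multiple of
$$
\mathsf m(\zeta)=\diag(e^{i\vartheta},e^{-i\vartheta})+O(n^{-2}),\qquad
\vartheta=\frac{\sqrt3}2\Big(\zeta+\frac{2p_0}{3\zeta}\Big),
$$
the scalar being $\exp\frac12(\kappa(\om\zeta)+\kappa(\om^2\zeta))$. For real
$\zeta$ complex conjugation interchanges the indices $1,2$ in all these
constructions. Hence $\mathsf m_{22}=\overline{\mathsf m_{11}}$ and
$\mathsf m_{21}=\overline{\mathsf m_{12}}$ there. Put
$$
\mu=\frac{\mathsf m_{11}-\mathsf m_{22}}{2i}=\sin\vartheta+O(n^{-2}),\qquad
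\Delta_n=\mathsf m_{12}\mathsf m_{21}-\mu^2 .
$$
The eigenvalues of $\mathsf m$ are
$\frac12\operatorname{Tr}\mathsf m\pm\Delta_n^{1/2}$. By Rouch\'e's theorem,
$\Delta_n$ has exactly two zeros in the disc, and $\mu$ has exactly one zero
$\zeta_*$, which is real. All of them lie within $O(n^{-2})$ of $\zeta_n$.

If $\mathsf m_{12}(\zeta_*)\ne0$, then $\Delta_n(\zeta_*)>0$, while
$\Delta_n(\zeta_n\pm1)<0$. So the two zeros are real and simple, and they bound
the gap $G_n$. The sheets $z=\om\zeta$ and $z=\om^2\zeta$ are joined crosswise
along $G_n$, and the multipliers are real there. This gives the oval $a_n$.

If $\mathsf m_{12}(\zeta_*)=0$, then the traceless part of $\mathsf m$ equals
$(\zeta-\zeta_*)\mathsf m_1(\zeta)$. By Cauchy's estimate $\mathsf m_1(\zeta_*)$
has distinct eigenvalues. So $M$ has a basis of eigenvectors analytic near
$\zeta_*$, there is no ramification, and $\delta(\zeta_*^3)=0$.

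In both cases the defect over the disc vanishes, and $W$ has winding number zero
along its boundary. By \er{ordW}, there are no poles over the disc in the second
case and exactly one in the first. Since $\sigma D=D$, this pole is a fixed
point of $\sigma$, and so it lies on $a_n$.

{\it The core.} Every component of $X_{N_0}$ reaches the connected curve
$C_{N_0}$, so the core is connected. By the Riemann--Hurwitz formula its total
ramification is $2g_0+2$. The winding number of $W$ along $|\lam|=R_{N_0}^3$ is
$2$, and \er{ordW} shows that the core contains $g_0+\delta$ poles.

For $\gu=0$, and hence for small $\gu$, the function $\Delta$ has exactly two
zeros in $|\lam|<R_0^3$. Thus $2g_0+2+2\sum c=2$, which gives $g_0=0$, $c=0$ and
$\delta=0$.
\end{proof}

\subsection{Time evolution}
For solutions in $\gH$ we justify the Lax pair by approximation.

\begin{lemma}\lb{Ltime}
For each $t\in I$ there is a fundamental matrix $\Phi(x,t,\lam)$ of \er{lax1},
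with the coefficients taken at time $t$, which is entire in $\lam$ and satisfies
$$
\det\Phi=1,\qquad \Phi(0,0,\lam)=1,\qquad
\Phi(x+1,t,\lam)=\Phi(x,t,\lam)M(\lam).
$$
The components of $\bpsi(x,t,P)=\Phi(x,t,\lam)\bpsi(P)$ satisfy
\begin{equation}\lb{ast}
\psi^{[l]}(x,t,z)=z^le^{zx+z^2t+\xi(x,t)/z}\big(1+O(z^{-2})\big),
\qquad z\in C_N,\quad N\to\iy,
\end{equation}
uniformly for bounded $x$, where $\pa_x\xi=-\frac23p$.
\end{lemma}

\begin{proof}
Let first $\gu$ be smooth. Then \er{lax1}, \er{lax2} form a compatible linear
system for $\by$. Its coefficient matrices are traceless, periodic in $x$ and
polynomial in $\lam$. Let $\Phi$ be its fundamental matrix. The three identities
follow.

Choose a ball containing the solution on $[0,t]$, and let $z\in C_N$ with $N$
large. The three multipliers are distinct and independent of time. By continuity
in time, $k(z)$ is conserved, and $\psi(x,t,z)/\psi(0,t,z)$ is the solution of
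Lemma~\ref{Lfl} for the coefficients at time $t$. It has no zeros, and
$\psi'/\psi=z+O(z^{-1})$ is periodic with mean $k$. So \er{lax2} and \er{ask}
give
\begin{equation}\lb{dt}
\begin{aligned}
\frac d{dt}\int_0^1\log\psi\,dx&=\int_0^1\Big(\frac{\psi'}\psi\Big)^2dx+\frac43p_0\\
&=k^2+\frac43p_0+O(z^{-2})=z^2-\frac{2q_0}{3z}+O(z^{-2}).
\end{aligned}
\end{equation}
Together with \er{aspsi} this proves \er{ast}, where $\xi$ is determined by
$\pa_x\xi=-\frac23p$, $\xi(0,0)=0$ and
$\frac d{dt}\int_0^1\xi\,dx=-\frac23q_0$. The remainder depends only on the ball,
on $t$ and on the bound for $x$.

For general $\gu$ take smooth solutions converging in $C([0,t],\gH)$. The first
equality in \er{dt} expresses $\bpsi(x,t,z)$ through the solutions of
Lemma~\ref{Lfl} at intermediate times. Hence the vectors $\bpsi(x,t,z)$ converge
uniformly on each large $C_N$. The three vectors $\bpsi(0,0,z_j)$ form a basis,
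so the matrices $\Phi$ converge uniformly on $|\lam|=R_N^3$. By the maximum
principle they converge inside this circle. All the assertions pass to the
limit.
\end{proof}

\section{Truncated surfaces and their theta functions}\lb{S3}

\subsection{Normalized differentials}
For $N\ge N_0$ let $\cR_N$ be the compact surface obtained by attaching the disc
$\{|z|\ge R_N\}\cup\{\iy\}$ to $X_N$. It has genus $g=\#J_N$ and the canonical
basis $a_j,b_j$, $j\in J_N$. The divisor $D_N=D\cap X_N$ has degree $g+\delta$.
Let $A^N_j$ be the normalized holomorphic integrals on $\cR_N$, vanishing at
$\iy$. Let $\phi_s^N=z^s+O(z^{-1})$ be the integrals with zero $a$-periods and no
other poles. Define $B^N,Y^N,U^N,V^N,Z^N,\Theta_N$ by \er{BUV}--\er{theta}, with
finite sums in \er{Z}.

We normalize the $L^2$ norm of forms so that $\|f\,dw\|^2$ is the integral of
$|f|^2$ with respect to area in the coordinate $w$. Riemann's bilinear relations
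give
\begin{equation}\lb{bil}
\|\langle m,dA^N\rangle\|^2=\langle Y^Nm,m\rangle,\qquad m\in\R^{J_N}.
\end{equation}
If $c_n$ is the midpoint of an open gap, then
\begin{equation}\lb{ann}
\zeta=c_n+\frac{\gamma_n}4(w+w^{-1}),\qquad \gamma_n<|w|<\gamma_n^{-1},
\end{equation}
parametrizes an annulus on $\cR$, in which $a_n$ is the circle $|w|=1$. For the
core indices choose disjoint annuli of the same conformal form around the curves
$a_j$. This defines numbers $\gamma_j\in(0,1)$ for all $j\in J$, with
$\sum\gamma_j^{3/4}<\iy$.

\begin{lemma}\lb{Ldiff}
i) For each $j$ the norms $\|dA_j^N\|$ are bounded in $N$. For an open gap,
$\|dA_n^N\|^2\le C(|n|+\log\gamma_n^{-1})$.

ii) The differentials $dA^N_j$ and $d\phi_s^N-d(z^s)$ are $O(z^{-2})dz$ for large
$z\in\cE$, uniformly in $N$.

iii) As $N\to\iy$, the functions $A_j^N,\phi_s^N$ converge locally uniformly.
Their limits are the unique integrals $A_j,\phi_s$ satisfying \er{norm}.
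\end{lemma}

\begin{proof}
i) Let $\beta$ be one of $dA_j^N$, $d\phi_s^N$. Let $\chi$ be a closed form such
that $\beta-\chi$ is smooth on $\cR_N$ and has zero $a$-periods. The bilinear
relations give $\int(\beta-\chi)\wedge\overline{(\beta-\chi)}=0$. So the parts of
$\beta-\chi$ of types $(1,0)$ and $(0,1)$ have equal norms, and
\begin{equation}\lb{dir}
\|\beta-\chi\|^2=2\|\chi^{0,1}\|^2 .
\end{equation}
For $dA_j^N$ take $\chi=\pm df$, where $f$ goes from $0$ to $1$ across a fixed
strip around $b_j$. For a gap let this strip be a sector in the annulus \er{ann},
and have width of order one along the rest of $b_n$. Then
$\|\chi\|^2\le C(|n|+\log\gamma_n^{-1})$, which proves i).

For $d\phi_s^N$ take $\chi=df$, where $f$ is the following modification of $z^s$.
We cut $z^s$ off to zero in a collar inside the boundary of the core. For
$N_0<|n|\le N$ we make it constant on each disc $|z-\om^{\pm1}\zeta_n|\le r_n$,
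leave it unchanged outside the doubled disc, and keep its gradient
$O(|n|^{s-1})$. Then $\chi$ vanishes near the slits, so it is a closed form on
$\cR_N\setminus\{\iy\}$ with zero $a$-periods. Moreover,
$\|\chi^{0,1}\|^2\le C+C\sum r_n^2n^2$. So the norm \er{dir} is bounded in $N$.

ii) Fix $L\ge N_0$ with $j\in J_L$. Remove the doubled discs with $L<|n|\le N$
from $\{|z|>R_L\}\cup\{\iy\}$. On the remaining domain the differential in
question has bounded norm. It also has a single-valued primitive $f$ with
$f(\iy)=0$, since its periods around the discs are zero $a$-periods. By the
scale invariant interior estimate, the oscillation of $f$ on the circles
$|z-\om^{\pm1}\zeta_n|=3r_n$ and $|z|=R_L+\frac14$ is uniformly bounded. Apply
Cauchy's formula, subtracting a constant from $f$ on each circle. For large
$z\in\cE$ we obtain
$$
|f'(z)|\le\frac C{|z|^2}+\sum_{n,\pm}\frac{Cr_n}{|z-\om^{\pm1}\zeta_n|^2}
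\le\frac{C'}{|z|^2}.
$$
In the last step we used $r_n=C_1n^{-2}$ and split the sum at $|\zeta_n|=|z|/2$.

iii) By the bounds in i), the differentials form normal families on $\cR$. By ii),
each limit satisfies \er{norm}. The difference $\beta$ of two solutions of
\er{norm} has zero $a$-periods. The bilinear relations on $X_N$ bound
$\|\beta\|_{X_N}^2$ by $(\oint_{C_N}|\beta|)^2$, which tends to zero. So the
solution is unique, and the whole sequence converges. The integrals converge as
well, because ii) controls them uniformly along the positive $z$-axis.
\end{proof}

\subsection{Periods and phases}
We now obtain estimates which are uniform in the genus.

\begin{lemma}\lb{Lper}
i) The vectors $U^N,V^N$ are real, and
\begin{equation}\lb{low}
\pi\langle Y^Nm,m\rangle\ge\sum_{j\in J_N}m_j^2\log\gamma_j^{-1},
\qquad m\in\R^{J_N}.
\end{equation}

ii) The quantities $B^N_{jk},U^N_j,V^N_j,Z^N_j$ converge to $B_{jk},U_j,V_j,Z_j$.

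iii) The vectors $Z^N$ and $A^N(P)$ satisfy \er{adm} with $Y^N$ in place of $Y$.
The constant is independent of $N$ and locally uniform in $P$.
\end{lemma}

\begin{proof}
i) Since $\sigma a_j$ is homologous to $a_j$, uniqueness shows that each of our
differentials satisfies $\overline{\sigma^*\beta}=\beta$. Since $\sigma$ reverses
intersections, $\sigma b_j+b_j$ is a combination of $a$-cycles. Hence the
$b$-periods of $d\phi_s^N$ are purely imaginary.

On the $k$-th annulus write a holomorphic differential as
$\beta=\frac{m_k}{2\pi i}\frac{dw}w+d\sum_{l\ne0}c_lw^l$. The square of its norm
over the annulus equals
\begin{equation}\lb{laur}
\frac{|m_k|^2}\pi\log\gamma_k^{-1}
+\pi\sum_{l\ne0}|l||c_l|^2\big(\gamma_k^{-2|l|}-\gamma_k^{2|l|}\big).
\end{equation}
Summing the first terms over $k$ and using \er{bil}, we get \er{low}.

ii) The periods converge by Lemma~\ref{Ldiff}. For an open gap we have
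$\gamma_n\le\frac14$, and \er{laur} gives
$\oint_{a_n}|\beta|\le|m_n|+C\gamma_n\|\beta\|$. By Lemma~\ref{Ldiff}\,i),
$$
\oint_{a_n}|dA_n^N|\le C,\qquad \oint_{a_n}|dA_j^N|\le C_j\gamma_n\quad(j\ne n).
$$
So the contribution of the gap $n\ne j$ to $Z_j^N$, which is
\begin{equation}\lb{term}
\oint_{a_n}\big(A_j^N-A_j^N(P_n)\big)\,dA_n^N,
\end{equation}
is $O(\gamma_n)$ uniformly in $N$. The same bound holds for $N=\iy$. Thus the
limit \er{Z} exists, and $Z_j^N\to Z_j$ by dominated convergence.

iii) The vector $A^N$ is real on the real $z$-axis. Integrate from the point
$z=R_{N_0}$ along a fixed path. The interior estimate and \er{bil} give
\begin{equation}\lb{Am}
\big|\langle m,A^N(P)-A^N(R_{N_0})\rangle\big|\le C\langle Y^Nm,m\rangle^{1/2}.
\end{equation}
This proves the assertion for $A^N(P)$.

For a gap, $\sigma b_n=-b_n$, and the midpoint of $b_n$ lies on the real
$z$-axis. So each half of $b_n$ contributes one half of $\Im B^N_{jn}$. The
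differentials are real along the oval $a_n$. Therefore
\begin{equation}\lb{half}
\Im A_j^N=-\tfrac12Y^N_{jn}\quad\text{on the bank of $a_n$ from which $b_n$ starts.}
\end{equation}
Hence the terms \er{term} are real, and so is $\frac12B_{nn}^N+A_n^N(P_n)$. Thus,
for a gap index $j$, only the finitely many core terms of \er{Z} contribute to
$\Im Z_j^N$. The differentials $dA_k^N$, $k\in J_{N_0}$, are bounded on the core.
So \er{Am} proves \er{adm} for $Z^N$ when $m$ is supported on the gap indices.

In general write $m=m'+m''$, where $m'$ is the core part. By \er{low},
$|m'|\le C\langle Y^Nm,m\rangle^{1/2}$. By \er{bil} and Lemma~\ref{Ldiff}\,i),
$\langle Y^Nm'',m''\rangle\le C\langle Y^Nm,m\rangle$. The core coordinates of
$\Im Z^N$ are bounded by ii), and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Lemmas~\ref{Ldiff} and \ref{Lper} give the differentials, the limits \er{Z}, the
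reality of $V$ and the admissibility. The bound \er{low} passes to $Y$. If $w$
satisfies \er{adm}, then
\begin{equation}\lb{dom}
\big|e^{\pi i\langle Bm,m\rangle+2\pi i\langle m,w\rangle}\big|
\le C'e^{-\frac34\pi\langle Ym,m\rangle}\le C'\prod_j\gamma_j^{3m_j^2/4}.
\end{equation}
The right side is summable over $m$, because $\sum\gamma_j^{3/4}<\iy$.

The $a$-periods of $d\log\tau$ lie in $2\pi i\Z$. They are also real by symmetry,
so they vanish. By \er{ask} and Cauchy's estimate, $d\log\tau=dz+O(z^{-2})dz$ on
$C_N$. Hence $d\log\tau=d\phi_1$, and $U_j\in\Z$. Comparing the normalizations at
$z=+\iy$, we also get $e^{\phi_1}=\tau$.
\end{proof}

The majorant \er{dom} is valid for all $N$. Therefore
\begin{equation}\lb{conv}
\Theta_N(w^N)\to\Theta(w)
\end{equation}
whenever $w^N_j\to w_j$ for each $j$ and the vectors $w^N$ are admissible with a
common constant. The convergence is uniform with respect to parameters if these
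hypotheses are. By \er{low}, bounded vectors with a fixed finite support are
admissible with a common constant.

\section{Baker--Akhiezer functions on the truncated surfaces}\lb{S4}

\subsection{Existence and uniqueness}
Choose linear functionals $\ell_1,\dots,\ell_\delta$ on the germs at $\Sigma$ with
poles bounded by $D$, whose common kernel is the space of germs $\bh\bpsi$. Let
$\cA$ be the finite-dimensional algebra of jets of holomorphic germs at $\Sigma$,
of an order so high that $\ell_\alpha(fu)$ depends only on the jet of $f$. If
$\delta=0$, all conditions involving $\ell_\alpha$ and $\cA$ are void.

Fix $(x,t)\in\R\times I$. The matrix $\Phi$ is entire and invertible. So a
meromorphic function $u$ on $X_N$ has poles bounded by $D$ and satisfies
$\ell_\alpha u=0$ for all $\alpha$ if and only if
\begin{equation}\lb{rep}
u=\bh(\lam)\bpsi(x,t,\cdot)
\end{equation}
with an analytic row $\bh=(h_0,h_1,h_2)$. This row is unique, since
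$W\not\equiv0$.

Give $L^2(C_N)$ the normalized measure. Let $H_+$ and $H_-$ be the closed spans of
the powers $z^k$ with $k\ge0$ and $k<0$, and let $\Pi_+$ be the orthogonal
projection onto $H_+$. Each element of $L^2(C_N)$ has a unique orthogonal
decomposition $\hat h=\sum_{l=0}^2z^lh_l(z^3)$. It lies in $H_+$ when $\bh$
extends analytically into the disc $|\lam|<R_N^3$. It lies in $H_-$ when $\bh$
extends analytically outside and vanishes at infinity. Define an operator on
$L^2(C_N)$ by
$$
\cW\hat h=e^{-zx-z^2t-\xi(x,t)/z}\,\bh(z^3)\bpsi(x,t,z).
$$
The asymptotics \er{ast} give
\begin{equation}\lb{W}
\|\cW-1\|\le CR_N^{-2}.
\end{equation}
Hence $\Pi_+\cW$ has a uniformly bounded inverse on $H_+$ for large $N$.

\begin{lemma}\lb{LBA}
For large $N$ there is a unique meromorphic function $\psi_N$ on
$\cR_N\setminus\{\iy\}$ with poles bounded by $D_N$, such that
$\ell_\alpha\psi_N=0$ for all $\alpha$ and
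$$
\psi_N=e^{zx+z^2t}\big(1+\xi_Nz^{-1}+O(z^{-2})\big),\qquad z\to\iy .
$$
As $N\to\iy$, we have $\xi_N\to\xi(x,t)$, and $\psi_N\to\psi(x,t,\cdot)$ locally
uniformly on $\cR\setminus D$. All this is uniform for bounded $x$.
\end{lemma}

\begin{proof}
By \er{rep}, such functions correspond to the solutions $\hat h\in H_+$ of
$\Pi_+\cW\hat h=1$. Indeed, given a solution, we define $\psi_N$ by \er{rep} in
$X_N$, and by $e^{zx+z^2t+\xi/z}\cW\hat h$ outside. The boundary values agree in
$L^2$, so the two parts continue each other analytically. This proves existence
and uniqueness. By \er{W}, both $\hat h-1$ and $\cW\hat h-1\in H_-$ have norm
$O(R_N^{-2})$. The first bound gives $\bh\to(1,0,0)$ locally uniformly. The second
gives $\xi_N-\xi=O(R_N^{-1})$.
\end{proof}

\subsection{Stability of uniqueness}
A {\it multiplicative} function is a multivalued function which is multiplied by
a constant along each cycle. All our multipliers along the $a$-cycles equal $1$,
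so these functions are single-valued on the cut surface. This fixes their germs
at $\Sigma$ and at $\iy$. The next lemma says that uniqueness survives small
perturbations, with a bound independent of $N$.

\begin{lemma}\lb{Lstab}
Fix $(x,t)\in\R\times I$ and $L\ge N_0$. There are $\varepsilon>0$ and $N_1$ with
the following property. Let $N\ge N_1$, $v\in\C^{J_L}$, $\eta\in\cA$ and
$|v|+|\eta|<\varepsilon$. Put $v_j=0$ for $j\notin J_L$. Let $u$ be a
multiplicative meromorphic function on $\cR_N\setminus\{\iy\}$ with multipliers
$e^{-2\pi iv_j}$ along $b_j$ and with poles bounded by $D_N$. If
$$
\ell_\alpha(e^\eta u)=0\ \text{ for all }\alpha,\qquad
u=e^{zx+z^2t}O(z^{-1})\ \text{ as }z\to\iy,
$$
then $u=0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of nonzero functions $u$ with $N\to\iy$ and
$(v,\eta)\to0$. Over the annulus $R_L^3\le|\lam|\le R_N^3$ the function $u$ is
single-valued and the defect vanishes. So \er{rep} holds there with an analytic
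$\bh$. Normalize $u$ so that $\max|\bh|=1$ on the circle
$\Gamma=\{|\lam|=R_L^3\}$.

Let $\bh=\bh^++\bh^-$ be the Laurent decomposition, where $\bh^-$ is the Cauchy
integral over $\Gamma$. Then $|\bh^-|\le C/|\lam|$ for $|\lam|\ge R_{L+1}^3$.
Hence $\hat h^-\in H_-$ has norm $O(R_N^{-1})$ on $C_N$. The condition at infinity
gives $\Pi_+\cW\hat h=0$, that is,
$$
\Pi_+\cW\hat h^+=-\Pi_+(\cW-1)\hat h^- .
$$
By \er{W} we get $\|\hat h^+\|=O(R_N^{-3})$. So $\bh^+\to0$ locally uniformly, and
$u$ is bounded on $C_{L+1}$ uniformly along the sequence.

Take holomorphic integrals $f_j$ on a neighborhood of $X_{L+1}$, with zero
$a$-periods and with $b$-periods $\delta_{jk}$. They exist on any open Riemann
surface. Multiply $u$ by $\exp(2\pi i\sum v_jf_j)$ and by a fixed polynomial in
$\lam$ which cancels the poles in $X_{L+1}$. The product is single-valued and
holomorphic, and it is bounded by the maximum principle. So, along a
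subsequence, $u$ converges inside $X_{L+1}$ to a single-valued function $u_\iy$.
Its poles are bounded by $D$, and $\ell_\alpha u_\iy=0$. By \er{rep},
$u_\iy=\bh_\iy\bpsi(x,t,\cdot)$, where $\bh_\iy$ is analytic in the whole disc
$|\lam|<R_{L+1}^3$.

Near $\Gamma$ the values of $\bpsi$ on the three sheets are finite and linearly
independent, so $\bh\to\bh_\iy$ uniformly there. In particular $\bh_\iy\ne0$. On
the other hand, outside $\Gamma$ the functions $\bh^-$ converge to the Cauchy
integral of $\bh_\iy$, which is zero. Since also $\bh^+\to0$, we get $\bh_\iy=0$
just outside $\Gamma$. This is a contradiction.
\end{proof}

\subsection{Theta representation in finite genus}
We use the following classical facts about the compact surface $\cR_N$, see
\cite{Du81}, \cite{Mu83}. We omit the index $N$ in them.

\noindent a) Let $K_j=\frac12(B_{jj}-1)-\sum_{k\ne j}\oint_{a_k}A_j\,dA_k$, so that
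$Z\equiv-A(D_N)-K$ modulo periods. Then $\Theta(e)=0$ if and only if
$-e\equiv A(D')+K$ for an effective divisor $D'$ of degree $g-1$. If
$\Theta(A(\cdot)+e)\not\equiv0$, then its zero divisor $D'$ has degree $g$ and
$A(D')+K\equiv-e$. Along $b_j$ this function is multiplied by
$\exp(-\pi iB_{jj}-2\pi i(A_j+e_j))$.

\noindent b) The prime form $E(P,Q)$, regarded as a holomorphic function on the
square of the universal cover, is antisymmetric. It has simple zeros exactly
where $P$ and $Q$ project to the same point. The ratio $E(P,Q)/E(P,Q')$ is
multiplicative in $P$, with multipliers $1$ along $a_j$ and
$e^{2\pi i(A_j(Q)-A_j(Q'))}$ along $b_j$.

\noindent c) As $P\to\iy$, with a constant $c$ independent of $Q$,
\begin{equation}\lb{exp}
A(P)=-\frac Uz+O(z^{-2}),\qquad
\frac{E(P,Q)}{E(\iy,Q)}=1+\frac{c-\phi_1(Q)}z+O(z^{-2}).
\end{equation}

For $w\in\C^{J_N}$ let $\cL(w)$ be the space of multiplicative meromorphic
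functions on $\cR_N$ with multipliers $e^{-2\pi iw_j}$ along $b_j$ and with poles
bounded by $D_N$. Let $\cL_0(w)$ be the subspace of functions vanishing at $\iy$.
By the Riemann--Roch theorem, $\dim\cL_0(w)\ge\delta$. We identify symmetric
germs in $S_1,\dots,S_\delta$ with their jets in $\cA^{\otimes\delta}$.

\begin{lemma}\lb{Lfin}
For large $N$ there is a nonzero linear functional $\cD_N$ on the symmetric part
of $\cA^{\otimes\delta}$, equal to $1$ if $\delta=0$, such that the functions
\begin{gather*}
\cT_N(w,\eta)=\cD_N\Big[e^{\sum_\alpha\eta(S_\alpha)}\,
\Theta_N\Big(\sum_\alpha A^N(S_\alpha)+w+Z^N\Big)\Big],\qquad
w\in\C^{J_N},\ \eta\in\cA,\\
F_N(x,t)=\cT_N\big(U^Nx+V^Nt,\ x\phi_1^N+t\phi_2^N\big)
\end{gather*}
have the following properties.

i) If no nonzero $u\in\cL_0(w)$ satisfies $\ell_\alpha(e^\eta u)=0$ for all
$\alpha$, then $\cT_N(w,\eta)\ne0$.

ii) Let $t\in I$. On each bounded interval of $x$ and for large $N$, we have
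$F_N\ne0$, and $\xi_N+\pa_x\log F_N$ is an affine function of $x$.

iii) $\cD_N[\tau(S_1)\cdots\tau(S_\delta)f]=\varkappa\,\cD_N[f]$ for all symmetric
$f$, where $\varkappa\ne0$ does not depend on $N$.
\end{lemma}

\begin{proof}
We omit the index $N$ on $A,\phi_s,\Theta,U,V,Z$. Let $S_1,\dots,S_\delta$ be
distinct points outside $D_N\cup\{\iy\}$. By a), b) and Abel's theorem,
\begin{equation}\lb{van}
\Theta\Big(\sum_\alpha A(S_\alpha)+w+Z\Big)=0
\iff\text{some nonzero $u\in\cL_0(w)$ vanishes at all $S_\alpha$.}
\end{equation}
The uniqueness in Lemma~\ref{LBA} at $x=t=0$ shows that $\dim\cL_0(0)=\delta$. So
for generic points $Q_1,\dots,Q_\delta$ the function
$$
P\mapsto\Theta\Big(A(P)+\sum_\alpha A(Q_\alpha)+Z\Big)\prod_\alpha E(P,Q_\alpha)
$$
is not identically zero. By a), its zero divisor is linearly equivalent to $D_N$.
Dividing a suitable meromorphic function on $\cR_N$ by it, we obtain a function
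$h$ on the universal cover with divisor exactly $-D_N$. Put
$$
\Psi_w(S_0,\dots,S_\delta)=\Theta\Big(\sum_{\alpha=0}^\delta A(S_\alpha)+w+Z\Big)
\prod_{0\le\alpha<\beta\le\delta}E(S_\alpha,S_\beta)\prod_{\alpha=0}^\delta h(S_\alpha).
$$
This function is antisymmetric. By a) and b) it belongs to $\cL(w)$ in each
variable. At $S_0=\iy$ it has the form
$$
\Psi_w(\iy,S_1,\dots,S_\delta)=h(\iy)\,\Xi(S_1,\dots,S_\delta)\,
\Theta\Big(\sum_{\alpha=1}^\delta A(S_\alpha)+w+Z\Big),
$$
where $\Xi$ is antisymmetric and does not depend on $w$. Define
$$
\cD_N[f]=(\ell_1\otimes\dots\otimes\ell_\delta)[\Xi f].
$$

i) The hypothesis implies that $\dim\cL_0(w)=\delta$, and that
$\det(\ell_\alpha(e^\eta u_\beta))\ne0$ for a basis $u_\beta$ of $\cL_0(w)$. The
function $\Psi_w(\iy,\cdot)$ is antisymmetric and lies in $\cL_0(w)$ in each
variable. So it equals $c\det(u_\beta(S_\alpha))$. By \er{van} at generic points,
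$c\ne0$. Therefore
$h(\iy)\cT_N(w,\eta)=c\det(\ell_\alpha(e^\eta u_\beta))\ne0$. In particular
$\cT_N(0,0)\ne0$, and so $\cD_N\ne0$.

ii) Put $w=Ux+Vt$ and $\phi=x\phi_1+t\phi_2$. If $u\in\cL(w)$, then $e^\phi u$ is
single-valued. So the uniqueness in Lemma~\ref{LBA}, together with i), gives
$F_N\ne0$. Consider
$$
\Psi(S_0)=(\ell_1\otimes\dots\otimes\ell_\delta)
\big[e^{\phi(S_0)+\dots+\phi(S_\delta)}\Psi_w(S_0,\dots,S_\delta)\big],
$$
where the functionals act on $S_1,\dots,S_\delta$. This function is single-valued
and its poles are bounded by $D_N$. By antisymmetry, $\ell_\alpha\Psi=0$ for all
$\alpha$. At $\iy$ the function $e^{-zx-z^2t}\Psi$ takes the value $h(\iy)F_N$.
Hence
\begin{equation}\lb{psiN}
\Psi=h(\iy)F_N\psi_N .
\end{equation}
Now expand at $S_0=\iy$ using \er{exp}. In the coefficient of $z^{-1}$, the theta
factor contributes the derivative of $\Theta$ in the direction $-U$. The prime
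forms contribute the factor $-\sum_\alpha\phi_1(S_\alpha)$. These two terms add up
to $-\pa_xF_N$. The remaining terms come from $h(S_0)$, from $e^{\phi(S_0)}$ and
from the constant $c$ in \er{exp}. They give $F_N$ times an affine function of
$x,t$. This proves ii).

iii) Multiplication by $\tau$ preserves the common kernel of the $\ell_\alpha$. So
$\ell_\alpha(\tau u)=\sum_\beta c_{\alpha\beta}\ell_\beta(u)$, and the matrix
$(c_{\alpha\beta})$ is invertible because $\tau$ has no zeros. Since $\Xi f$ is
antisymmetric, iii) holds with $\varkappa=\det(c_{\alpha\beta})$.
\end{proof}

\section{The formula for the solution and its consequences}\lb{S5}

\subsection{An a priori estimate}
The following lemma turns the continuity of $\log F$ into a bound in $\gH$.

\begin{lemma}\lb{Lapr}
Let $p(\cdot,t)=p_0+\pa_x^2f(\cdot,t)$ for $t\in I'\subset I$, where the real
functions $f(\cdot,t)$ form a precompact subset of $C(\T)$. Then the solution is
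bounded in $\gH$ on $I'$.
\end{lemma}

\begin{proof}
For real $f\in H^3(\T)$, integration by parts and H\"older's inequality give
$$
\|f''\|_3^2\le2\|f'\|_6\|f'''\|_2,\qquad \|f'\|_6^2\le5\|f\|_\iy\|f''\|_3 .
$$
Hence $\|f''\|_3^3\le20\|f\|_\iy\|f'''\|_2^2$. By precompactness, Fej\'er means of
a fixed order approximate all $f(\cdot,t)$ within $\varepsilon$ in $C(\T)$. These
means are bounded in $C^3(\T)$. Applying the last inequality to the differences,
we obtain
$$
\int_0^1|p|^3dx\le C\varepsilon\|p_x\|_2^2+C_\varepsilon .
$$
For small $\varepsilon$ the conserved quantities \er{cons} now bound the norm.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{T2}]
{\it Step 1. The limit function.} The functionals $\cD_N$ act on a fixed
finite-dimensional space, and Lemma~\ref{Lfin} is not affected by rescaling them.
Normalize them to have norm one, and pass to a subsequence with
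$\cD_N\to\cD\ne0$. If $\delta=0$, then $\cD_N=\cD=1$. Define $\cT$ and $F$ as in
Lemma~\ref{Lfin}, using $\cD$ and the objects of $\cR$. This is the function
\er{F0} or \er{F1}. By Lemmas~\ref{Ldiff}, \ref{Lper} and \er{conv}, $F_N\to F$
locally uniformly on $\R^2$. Here the derivatives in $S_\alpha$ converge by
Cauchy's formula. In particular, $F$ is continuous. Since $U_j\in\Z$ and
$e^{\phi_1}=\tau$, Lemma~\ref{Lfin}\,iii) gives
\begin{equation}\lb{qp}
F(x+1,t)=\varkappa F(x,t).
\end{equation}

{\it Step 2. The function $F$ has no zeros on $\R\times I$.} Suppose that
$F(x,t)=0$ at a point of $\R\times I$. Put $\phi^N=x\phi_1^N+t\phi_2^N$ and
$\phi=x\phi_1+t\phi_2$. Fix $L\ge N_0$ and consider the entire functions
$$
f_N(v,\eta)=\cT_N(U^Nx+V^Nt+v,\ \phi^N+\eta),\qquad (v,\eta)\in\C^{J_L}\times\cA .
$$
By \er{conv} they converge locally uniformly to
$f(v,\eta)=\cT(Ux+Vt+v,\phi+\eta)$.

Let $u\in\cL_0(U^Nx+V^Nt+v)$ satisfy $\ell_\alpha(e^{\phi^N+\eta}u)=0$ for all
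$\alpha$. Then $e^{\phi^N}u$ satisfies the hypotheses of Lemma~\ref{Lstab}, so
$u=0$ when $|v|+|\eta|<\varepsilon$ and $N\ge N_1$. By Lemma~\ref{Lfin}\,i), the
functions $f_N$ have no zeros in this fixed neighborhood of the origin. But
$f(0,0)=F(x,t)=0$. Hurwitz's theorem gives $f\equiv0$, and this holds for every
$L$.

Average $f$ over real $v\in[0,1]^{J_L}$. In the series \er{theta} only the terms
with $m_j=0$ for all $j\in J_L$ survive. Let $L\to\iy$. By \er{dom} only the term
$m=0$ remains, and we get
$$
\cD\Big[\prod_\alpha e^{\phi(S_\alpha)+\eta(S_\alpha)}\Big]=0
\qquad\text{for all }\eta\in\cA .
$$
If $\delta=0$, this reads $1=0$. If $\delta>0$, the jets $e^{\phi+\eta}$ fill an
open subset of $\cA$, and so their tensor powers span the symmetric part of
$\cA^{\otimes\delta}$. Then $\cD=0$. In both cases we have a contradiction.

{\it Step 3. Formulas \er{main}.} Fix $t\in I$ and a bounded interval of $x$
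containing $0$. By Lemma~\ref{Lfin}\,ii), the function
$\log F_N+\int_0^x\xi_N$ is a polynomial in $x$ of degree at most two. By Step~2
and Lemma~\ref{LBA}, for suitable branches of the logarithm it converges uniformly
to $\log F+\int_0^x\xi$. So the limit is such a polynomial too. Since
$\pa_x\xi=-\frac23p$, the difference $p-\frac32\pa_x^2\log F$ does not depend on
$x$. By \er{qp}, $\pa_x\log F$ is periodic, so this difference equals $p_0$.

The equation $p_t=q_x$ now shows that the distribution
$q-\frac32\pa_x\pa_t\log F$ does not depend on $x$. By \er{qp}, $\pa_t\log F$ is
periodic in $x$, so this distribution equals $q_0$.

{\it Step 4. The divisor.} Let $\delta=0$. By a), $\Theta_N(A^N(\cdot)+Z^N)$ has
the zero divisor $D_N$: in the proof of Lemma~\ref{Lfin} it is a constant multiple
of $1/h$, because $\dim\cL(0)=1$. Its limit $\Theta(A(\cdot)+Z)$ is not identically
zero, since it tends to $\Theta(Z)=F(0,0)\ne0$ as $z\to+\iy$. By Hurwitz's theorem
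the zero divisor of the limit is $D$. Passing to the limit in \er{psiN}, we obtain
for $t\in I$
\begin{equation}\lb{BA}
\psi(x,t,P)=e^{x\phi_1(P)+t\phi_2(P)}\,
\frac{\Theta(A(P)+Ux+Vt+Z)\,\Theta(Z)}{\Theta(A(P)+Z)\,\Theta(Ux+Vt+Z)} .
\end{equation}
The vector $\bpsi(x,t,\cdot)$ has the pole divisor $D$, because $\Phi$ is
invertible. Hence the divisor of its first component $\psi(x,t,\cdot)$ is
$D(x,t)-D$, where $D(x,t)$ is the divisor of the coefficients $(p,q)(\cdot+x,t)$.
Comparing this with \er{BA}, we get the assertion about the divisor in i).

{\it Step 5. The lifespan.} By Step~2, it remains to show that $F(\cdot,T)$ has a
real zero if $T$ is a finite endpoint of $I$. Suppose it has none. By \er{qp}, the
function $f=\frac32(\log|F|-x\log|\varkappa|)$ is then continuous on
$\T\times[0,T]$, and $p=p_0+\pa_x^2f$ for $t$ between $0$ and $T$.
Lemma~\ref{Lapr} bounds the solution up to the time $T$, which is impossible.
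\end{proof}

\subsection{Generic data and positive theta functions}

\begin{proof}[Proof of Theorem~\ref{T3}]
i) Fix a ball $\cB$ and the corresponding $N_0$. For $\gu\in\cB$ the discriminant
$\Delta$ has no zeros on the circle $|\lam|=R_{N_0}^3$. Its zeros inside this
circle are the roots of a monic polynomial whose coefficients are real analytic
in $\gu\in\cB$. If these roots are simple, then $\delta=0$ by the proof of
Lemma~\ref{Lsurf}. The discriminant of the polynomial is real analytic on $\cB$.
So it is enough to find one $\gu\in\cB$ for which all the roots are simple.

Take $p=\varepsilon$ and $q=\varepsilon\sum_{n=1}^{N_0}\cos2\pi nx$ with small
$\varepsilon>0$. The proof of Lemma~\ref{Lsurf} then applies to all $n\ne0$. By
\er{sys}, for $0<|n|\le N_0$,
$$
\mathsf m_{12}(\zeta_*)=\frac{(-1)^n(\Lambda_2)_{12}}{(2\nu n)^2}
\int_0^1q\,e^{-2\pi inx}dx+O(\varepsilon^2)\ne0 .
$$
So all these gaps are open and give simple roots. Two roots near zero remain. For
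small complex $k$, the operator $(\pa_x+k)^3+2\varepsilon(\pa_x+k)+q$ on $\T$ has a
simple eigenvalue $\lam(k)=k^3+2\varepsilon k+O(\varepsilon^2)$. This function has
two critical points $k=\pm i(2\varepsilon/3)^{1/2}(1+o(1))$. Its critical values
$\frac43\varepsilon k+O(\varepsilon^2)$ are distinct zeros of $\Delta$. So the two
remaining roots are simple.

ii) Together with the oval through $\iy$, the surface $\cR_{N_0}$ has $g_0+1$
ovals. They divide it into two planar halves. In one half of the core choose
disjoint arcs from the oval through $\iy$ to the ovals $a_j$, and let $b_j$ be the
doubles of these arcs. Now $\sigma b_j=-b_j$ for all $j\in J$, so $B^N=iY^N$. The
identity \er{half} holds for all indices. Each oval carries exactly one pole,
because the core contains $g_0$ poles. Hence the argument following \er{half}
shows that $Z^N$ is real, and so is $Z$.

Let $Y_0=\diag(\pi^{-1}\log\gamma_j^{-1})_{j\in J_N}$. By \er{low}, $Y^N-Y_0\ge0$.
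So $e^{-\pi\langle(Y^N-Y_0)m,m\rangle}$ is the Fourier transform of a Gaussian
probability measure on $\R^{J_N}$. Thus on real vectors $\Theta_N$ is the
convolution of this measure with the product
$\prod_j\sum_{l\in\Z}\gamma_j^{l^2}e^{2\pi ilw_j}$. Jacobi's triple product
formula gives
$$
\Theta_N(w)\ge\prod_{j\in J}\prod_{l\ge1}(1-\gamma_j^{2l})(1-\gamma_j^{2l-1})^2>0,
\qquad w\in\R^{J_N}.
$$
The product converges because $\sum\gamma_j<\iy$. By \er{conv}, the same bound holds
for $\Theta$. Theorem~\ref{T2}\,iii) now gives $I=\R$.

The function $\log\Theta$ is continuous on the compact group $(\R/\Z)^J$. Hence
$t\mapsto\log F(\cdot,t)\in C(\T)$ is almost periodic, and its range is
precompact. By Lemma~\ref{Lapr} the solution is bounded in $\gH$. Then
$\log F(\cdot,t)$ is bounded in $H^3(\T)$, and by interpolation it is almost
periodic in $C^2(\T)$. So $p$ is almost periodic in $C(\T)$.

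iii) This is the last assertion of Lemma~\ref{Lsurf}.
\end{proof}

\end{document}
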